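\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,mathrsfs,bm,stmaryrd,geometry,enumitem}
\usepackage{hyperref}
\setlist[itemize]{leftmargin=*}
\setlist[enumerate]{leftmargin=*}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation*}{Notation}
\newcommand{\range}[2]{\llbracket #1,#2\rrbracket}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\z}{\bm{z}}
\newcommand{\s}{\bm{s}}
\newcommand{\m}{\bm{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fI}{\mathfrak{I}}
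\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\one}{\bm{1}}

\begin{document}

\title[Mixing Time of the Curie--Weiss--Potts Model: A Short Proof]{A Short Proof of the Sharp Mixing Time Asymptotics for the Curie--Weiss--Potts Model at Low Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Lee showed that the mixing time of the low-temperature Glauber
dynamics for the Curie--Weiss--Potts model, divided by the metastable
time-scale, converges to the mixing time of an explicit finite Markov chain.
We give a short proof of this theorem for all the parameters that it covers.
Instead of combining Markov chain model reduction with local mixing estimates,
we show that the time derivative of the semigroup is small in the supremum
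norm. It follows that the semigroup is close to a combination of finitely many
equilibrium potentials, whose coefficients solve the equation of the limit
chain up to a vanishing error. The Eyring--Kramers constants are derived along
the way. The only results on the model that we import are the two comparisons
of critical values that define the critical temperatures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Result}\label{sec1}

\begin{notation*}
The following conventions apply throughout.
\begin{itemize}
\item $\range{a}{b}:=[a,b]\cap\mathbb{Z}$, and $\fe_1,\dots,\fe_q$ is the standard basis of $\mathbb{R}^q$.
\item $a_N\ll b_N$ and $a_N\simeq b_N$ mean that $a_N/b_N$ tends to $0$ and to $1$, respectively.
\item The constants $c,C>0$ depend only on $q$ and $\beta$, and may change from line to line. We always take $N$ large.
\item $\mathcal{H}_A$ is the hitting time of $A$, and $\pi(f):=\sum_x\pi(x)f(x)$ for any measure $\pi$.
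\item For a matrix $B$, we put $\|B\|:=\max_x\sum_y|B(x,y)|$. This is the operator norm for the supremum norm, and it equals $1$ if $B$ is stochastic.
\end{itemize}
\end{notation*}

\subsection{Mixing Time}

Let $X$ be a continuous-time Markov chain on a finite set, with semigroup $(P_t)_{t\ge0}$ and a unique stationary law $\pi$. Its worst-case total variation distance to equilibrium and its \emph{$\delta$-mixing time} are
\[
d_X(t):=\max_x d_{\rm TV}\big(P_t(x,\cdot),\pi\big)=\tfrac12\|P_t-\one\pi\|,\qquad
T^{\rm mix}_\delta(X):=\inf\{t\ge0:d_X(t)\le\delta\}.
\]
Here $\one\pi$ is the matrix whose rows all equal $\pi$. The function $d_X$ is continuous and non-increasing.

\subsection{Curie--Weiss--Potts Model and Glauber Dynamics}

Fix $q\ge2$ and $\beta>0$. The \emph{Curie--Weiss--Potts} (CWP) measure on $\Omega_N:=\range1q^N$ is
\[
\mu_N(\sigma)\propto e^{-\beta\mathbb{H}_N(\sigma)},\qquad
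\mathbb{H}_N(\sigma):=-\frac1{2N}\sum_{u,v=1}^N\one_{\{\sigma_u=\sigma_v\}}.
\]
Under the \emph{Glauber dynamics} $\bm\sigma_N$, a configuration $\sigma$ jumps to each $\sigma'$ that differs from it at exactly one site, at rate $N^{-1}\sqrt{\mu_N(\sigma')/\mu_N(\sigma)}$. This chain is reversible for $\mu_N$.

\subsection{Magnetization}

Let $\Xi:=\{\x\in[0,1]^q:\sum_kx_k=1\}$ and $\Xi_N:=\Xi\cap N^{-1}\mathbb{Z}^q$. The \emph{magnetization} $\Pi_N(\sigma)\in\Xi_N$ lists the proportions of the $q$ spins in $\sigma$. If $\Pi_N(\sigma)=\x$, then $\mathbb{H}_N(\sigma)=-N|\x|^2/2$, so a given site changes its spin from $k$ to $\ell\ne k$ at rate
\begin{equation}\label{eq:site}
N^{-1}e^{\frac\beta2(x_\ell-x_k+1/N)}\ge N^{-1}e^{-\beta/2}.
\end{equation}
Hence the \emph{proportions chain} $\bm S_N:=\Pi_N(\bm\sigma_N)$ is Markov. It jumps from $\x$ to $\x+(\fe_\ell-\fe_k)/N$ at rate
\begin{equation}\label{eq:rate}
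r_{k\ell}(\x):=x_k\,e^{\frac\beta2(x_\ell-x_k+1/N)},
\end{equation}
and it is reversible for $\pi_N:=\mu_N\circ\Pi_N^{-1}$. To exponential order, $\pi_N$ is proportional to $e^{-\beta NF_\beta}$, where
\[
F_\beta(\x):=\frac1\beta\sum_{k=1}^q\psi(x_k),\qquad\psi(t):=t\log t-\frac\beta2t^2 .
\]

\subsection{Energy Landscape}\label{sec:landscape}

Let $\be:=(1/q,\dots,1/q)$. For $i\in\{1,2\}$ with $i<q$, and for $t\in(0,1/q]$, put $b_i(t):=(1-(q-i)t)/i$. Let $\x^i(t)\in\Xi$ have its first $i$ coordinates equal to $b_i(t)$ and the others equal to $t$. Then
\begin{equation}\label{eq:deriv}
\frac{\rm d}{{\rm d}t}\,\beta F_\beta(\x^i(t))=(q-i)\big[\psi'(t)-\psi'(b_i(t))\big]=(q-i)\,(b_i(t)-t)\,(\beta-g_i(t)),
\end{equation}
where
\[
g_i(t):=\frac{\log b_i(t)-\log t}{b_i(t)-t}=\int_0^1\frac{{\rm d}s}{s\,b_i(t)+(1-s)t}.
\]
The integral shows that $g_i$ is strictly convex, with $g_i(0+)=\infty$, $g_i(1/q)=q$, and $g_i'(1/q)=q^2(q-2i)/(2i)$.

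Set $\beta_1:=\min g_1$. If $\beta>\min g_i$, let $u_i$ be the smallest root of $g_i=\beta$. If $\beta_1<\beta<q$, the equation $g_1=\beta$ has a second root $v_1\in(u_1,1/q)$. Whenever these roots exist, define
\[
\bu_1:=\x^1(u_1),\qquad\bv_1:=\x^1(v_1),\qquad\bu_{1,2}:=\x^2(u_2).
\]
The points $\bu_k$, $\bv_k$, $\bu_{k,\ell}$ are obtained by moving the large coordinates to the indicated positions. We also put $\bu_0:=\be$, and $\bu_{1,2}:=\be$ if $q=2$. For $q\in\{3,4\}$ we have $\min g_2=q$, so $\bu_{1,2}$ exists exactly when $\beta>q$.

The other critical temperatures come from the following facts \cite[Lemmas 6.4--6.7]{Lee22}, the first of which goes back to \cite{EW90}.
\begin{enumerate}[label=(L\arabic*)]
\item Let $q\ge3$ and $\beta_2:=\frac{2(q-1)}{q-2}\log(q-1)$. Then $\beta_1<\beta_2<q$, and for $\beta>\beta_1$ the difference $F_\beta(\bu_1)-F_\beta(\be)$ has the sign of $\beta_2-\beta$.
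\item Let $q\ge5$. There is $\beta_3$ with $\beta_2<\min g_2<\beta_3<q$ such that, for $\beta\in(\min g_2,q)$, the difference $F_\beta(\bu_{1,2})-F_\beta(\bv_1)$ has the sign of $\beta_3-\beta$.
\end{enumerate}
We set $\beta_3:=q$ for $q\le4$. For $q=2$ we set $\beta_2:=\beta_1=2$, and the sign rule in (L1) then follows from \eqref{eq:deriv}. From now on we assume that
\begin{equation}\label{eq:standing}
\beta>\beta_1,\qquad\text{and}\qquad\beta\ne q\quad\text{if }q\in\{3,4\}.
\end{equation}
The set $\Sigma$ of \emph{gates} consists of the points $\bv_k$ if $\beta<\beta_3$, of the points $\bu_{k,\ell}$ if $\beta>\beta_3$, and of both families if $\beta=\beta_3$. Let $H_\beta$ be the common value of $F_\beta$ on $\Sigma$, and define
\[
D_\beta:=H_\beta-F_\beta(\bu_1),\qquad\theta_N:=2\pi Ne^{\beta ND_\beta}.
\]

\subsection{Main Result}

For $\x\in\Xi$ with positive coordinates, define symmetric operators $\mathbb{K}(\x)$ and $\mathbb{A}(\x)$ on $\mathbb{T}:=\{\z\in\mathbb{R}^q:\sum_kz_k=0\}$ by
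\[
\z\cdot\mathbb{K}(\x)\z=\sum_k\psi''(x_k)z_k^2,\qquad
\z\cdot\mathbb{A}(\x)\z=\sum_{k<\ell}\sqrt{x_kx_\ell}\,(z_\ell-z_k)^2 .
\]
Thus $\mathbb{K}$ is the Hessian of $\beta F_\beta$. Let $\rho(\x):=(q\,x_1\cdots x_q\,|\det\mathbb{K}(\x)|)^{-1/2}$. At a gate $\s$, the operator $\mathbb{A}(\s)\mathbb{K}(\s)$ has a single negative eigenvalue $-\kappa(\s)$; see Proposition \ref{prop:land}. Put
\[
\omega:=\begin{cases}\kappa(\bv_1)\rho(\bv_1)&\text{if }\beta\le\beta_3,\\0&\text{if }\beta>\beta_3,\end{cases}\qquad
\omega':=\begin{cases}0&\text{if }\beta<\beta_3,\\\kappa(\bu_{1,2})\rho(\bu_{1,2})&\text{if }\beta\ge\beta_3.\end{cases}
\]

\begin{defn}\label{def:limit}
The \emph{limit chain} $\fX_\beta$ has the following state space $\fS$ and jump rates.
\begin{itemize}
\item If $\beta\le\beta_2$, then $\fS:=\range0q$. Each $k\ge1$ jumps to $0$ at rate $\omega/\rho(\bu_1)$, and $0$ jumps to each $k\ge1$ at rate $\one_{\{\beta=\beta_2\}}\,\omega/\rho(\be)$. There are no other jumps.
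\item If $\beta>\beta_2$, then $\fS:=\range1q$, and each state jumps to each other state at rate $(\omega/q+\omega')/\rho(\bu_1)$.
\end{itemize}
We write $\fT(\delta):=T^{\rm mix}_\delta(\fX_\beta)$.
\end{defn}

\begin{thm}[Kim and Lee {\cite[Theorem 1.4]{KL26}}]\label{thm:main}
Let $q\ge2$ and assume \eqref{eq:standing}. Then, for every $\delta>0$,
\[
\lim_{N\to\infty}\frac{T^{\rm mix}_\delta(\bm\sigma_N)}{2\pi Ne^{\beta ND_\beta}}=\fT(\delta).
\]
\end{thm}

The proof is at the end of Section \ref{sec3}.

\begin{rem}[Normalization]
In \cite{KL26} the time-scale is printed as $2\pi Ne^{ND_\beta}$, with the same $F_\beta$ and $D_\beta$ as here. This is a misprint: the stationary weights are of order $e^{-\beta NF_\beta}$, as in \cite[(1.7)]{KL26}, so the factor $\beta$ in the exponent is necessary.

The limit chain is that of \cite[Definition 3.2]{KL26}. Indeed, $q\det\mathbb{K}$ is the Hessian determinant of $\beta F_\beta$ in the coordinates $x_1,\dots,x_{q-1}$. The constants $\omega,\omega',\nu,\nu'$ of that article are therefore $\beta^{(q-3)/2}$ times our $\omega,\omega',\rho(\be),\rho(\bu_1)$, and this factor cancels in the rates. For $q=3$ and $\beta>3$, our gates $\bu_{k,\ell}$ are there called $\bv_m$, so our $\omega'$ corresponds to their $\omega$. For $q=2$, their $F_\beta''(\be)$ should be read in absolute value.
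\end{rem}

\subsection{History and Discussions}

\subsubsection*{High Temperatures}

For $\beta<\beta_1$, the heat-bath dynamics mixes in time of order $N\log N$ and has a cutoff. This is due to Levin, Luczak and Peres \cite{LLP10} for $q=2$, and to Cuff et al.\ \cite{CDLLPS12} for $q\ge3$.

\subsubsection*{Low Temperatures}

For $\beta>\beta_1$, mixing is exponentially slow \cite{CDLLPS12}. Metastability of the proportions chain was described in \cite{LS16} for $q=3$ and in \cite{Lee22} for all $q\ge3$, on the basis of the theory in \cite{LS18}. Kim and Lee \cite{KL26} deduced Theorem \ref{thm:main} from these model reduction theorems. They add a local mixing estimate for reflected chains and a recurrence estimate, which uses explicit descending paths and a second model reduction on a shorter time-scale. They then apply the convergence results of \cite{LLM18,Lee25}. Their theorem rules out a cutoff:

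\begin{cor}[cf.\ {\cite[Corollary 1.6]{KL26}}]\label{cor:cutoff}
Under \eqref{eq:standing}, for each $\delta\in(0,\frac12)$ the ratio $T^{\rm mix}_{1-\delta}(\bm\sigma_N)/T^{\rm mix}_\delta(\bm\sigma_N)$ has a limit smaller than $1$.
\end{cor}

\subsubsection*{Idea of Proof}

We use no model reduction theorem, trace process, reflected chain or local mixing estimate. Choose one lattice point $\m_k$ near $\bu_k$ for each $k\in\fS$. Let $h_k(\x)$ be the probability that $\m_k$ is the first of these points visited from $\x$.
\begin{itemize}
\item Reversibility alone gives $\|\frac{\rm d}{{\rm d}t}P_t\|\le CN^2/t$ for the proportions chain (Lemma \ref{lem:smooth}). Hence $P_tf$ is uniformly close to $\sum_kP_tf(\m_k)h_k$ once $t$ is much larger than $N^2$ times the mean hitting time of the chosen points. The coefficients nearly solve a linear differential equation, which gives the limit of the total variation distance (Proposition \ref{prop:general}).
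\item The hitting time is bounded by following any continuous curve down to a local minimum (Section \ref{sec4}).
\item The wells are separated by explicit flat walls, whose normals at the gates are eigenvectors of both $\mathbb{K}$ and $\mathbb{A}$. One summation by parts then gives the limit rates (Section \ref{sec5}).
\item A coupling transfers the result from magnetizations to configurations (Lemma \ref{lem:lift}).
\end{itemize}

Several of these ideas have a history. Metastable points, their equilibrium potentials and the Gaussian profile at a saddle come from Bovier, Eckhoff, Gayrard and Klein \cite{BEGK01,BEGK02}. Projection of a generator onto equilibrium potentials is used in \cite{SNLSV11,FL25}, and other approximations of a metastable semigroup by a finite one appear in \cite{ACGM17,Ber23}. Lemma \ref{lem:smooth} is an elementary relative of Stein's analyticity theorem for symmetric semigroups \cite{Ste70}, proved by the classical argument for Landau--Kolmogorov inequalities. Computing a capacity by pairing the equilibrium potential with a test function follows Lee and Seo \cite{LeeSeo22}. The coupling adapts \cite[Lemma 2.9]{LLP10}. The depth comparison in Proposition \ref{prop:land}-(4) is \cite[Lemma A.5]{KL26}; like its authors we differentiate in $\beta$, but our formula for the derivative has an evident sign. Our contribution is the criterion of Section \ref{sec2} and the short route that it opens.

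\subsubsection*{Organization of the Article}

Section \ref{sec2} treats general reversible chains. Section \ref{sec3} states two estimates for the CWP model and deduces Theorem \ref{thm:main} from them. They are proved in Sections \ref{sec4} and \ref{sec5}. Appendix \ref{secA} contains the calculus needed for the energy landscape.

\section{General Strategy for Reversible Chains}\label{sec2}

\subsection{A Criterion for Convergence}

For each $N$, let $X_N$ be an irreducible reversible chain on a finite set, with generator $L$, semigroup $P_t$ and stationary law $\pi_N$. Let $\fS$ be a fixed finite set, and let $M=\{m_k:k\in\fS\}$ consist of distinct states of $X_N$. Define
\[
h_k(x):={\rm P}_x[X_N(\mathcal{H}_M)=m_k],\qquad
\tau_N:=\max_x{\rm E}_x[\mathcal{H}_M],\qquad
Q_N(k,\ell):=\frac{\pi_N(h_k\,Lh_\ell)}{\pi_N(h_k)}.
\]
The \emph{equilibrium potentials} $h_k$ add up to $1$, and $Lh_k=0$ outside $M$. In particular, the rows of $Q_N$ sum to zero.

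Let $\fX$ be a chain on $\fS$ with generator $Q$ and a unique stationary law $\pi_\infty$, and let $\theta_N>0$. Consider three conditions.
\begin{itemize}
\item \textbf{[$\mathfrak{Rec}$: Recurrence]} $\tau_N\log^2(2/\min\pi_N)\ll\theta_N$.
\item \textbf{[$\mathfrak{Sep}$: Separation]} $\pi_N(h_k^2)\simeq\pi_N(h_k)$ for each $k\in\fS$.
\item \textbf{[$\mathfrak{Rate}$: Convergence of Rates]} $\theta_NQ_N\to Q$.
\end{itemize}

\begin{prop}\label{prop:general}
Under these three conditions, $d_{X_N}(\theta_Nt)\to d_{\fX}(t)$ for every $t>0$.
\end{prop}

\subsection{Proof of Proposition \ref{prop:general}}

We need A.~A.~Markov's inequality \cite[Section 5.1]{BE95}: if a polynomial of degree at most $n$ is bounded by $1$ in absolute value on an interval of length $a$, then its derivative is bounded there by $2n^2/a$.

\begin{lem}\label{lem:smooth}
If $n\ge2$ is an integer with $4^{-n}\le\min\pi_N$, then $\|LP_t\|\le8n^2/t$ for all $t>0$.
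\end{lem}

\begin{proof}
Fix a state $x$ and a function $f$ with $|f|\le1$, and put $\phi(s):=P_sf(x)$. Then $|\phi|\le1$. By the spectral theorem,
\[
|\phi^{(n)}(s)|\le\pi_N(x)^{-1/2}\,\|L^nP_sf\|_{L^2(\pi_N)}\le2^n\sup_{\lambda\ge0}\lambda^ne^{-\lambda s}\le\frac{2^nn!}{s^n}.
\]
Let $p$ be the Taylor polynomial of $\phi$ at $t$ of order $n-1$. On $[t,3t/2]$ the last bound gives $|\phi-p|\le1$, and so $|p|\le2$. Markov's inequality yields $|LP_tf(x)|=|p'(t)|\le8n^2/t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:general}]
Introduce the stochastic matrices
\[
\sH(x,k):=h_k(x),\qquad\sE(k,x):=\one_{\{x=m_k\}},\qquad\Lambda(k,x):=\frac{\pi_N(x)h_k(x)}{\pi_N(h_k)}.
\]
Then $\sE\sH={\rm Id}$ and $Q_N=\Lambda L\sH$. We write $B\approx B'$ if $\|B-B'\|\to0$ as $N\to\infty$. Since $\Lambda\sH$ is stochastic with diagonal entries $\pi_N(h_k^2)/\pi_N(h_k)$, condition $\mathfrak{Sep}$ says that $\Lambda\sH\approx{\rm Id}$.

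\emph{Step 1: the semigroup is nearly harmonic outside $M$.} For any $f$, Dynkin's formula gives
\[
|\sH\sE f(x)-f(x)|=\Big|{\rm E}_x\int_0^{\mathcal{H}_M}Lf(X_N(s))\,{\rm d}s\Big|\le\tau_N\max|Lf| .
\]
Hence $\|\sH\sE P_t-P_t\|\le\tau_N\|LP_t\|$. By Lemma \ref{lem:smooth} and $\mathfrak{Rec}$, for each fixed $t>0$,
\begin{equation}\label{eq:step1}
P_{\theta_Nt}\approx\sH\sE P_{\theta_Nt},\qquad\text{and so}\qquad
U(t):=\Lambda P_{\theta_Nt}\approx\Lambda\sH\sE P_{\theta_Nt}\approx\sE P_{\theta_Nt}.
\end{equation}

\emph{Step 2: the equation for the coefficients.} By reversibility, $\pi_N(h_kLf)=\pi_N(fLh_k)$, and this depends only on the restriction of $f$ to $M$. As $f$ and $\sH\sE f$ agree on $M$, we get the exact identity $\Lambda L=\Lambda L\sH\sE=Q_N\sE$. Therefore
\[
U'(t)=\theta_NQ_N\sE P_{\theta_Nt}=QU(t)+\mathcal{E}_N(t),\qquad U(0)=\Lambda,
\]
where the second equality defines $\mathcal{E}_N$. By $\mathfrak{Rate}$ and \eqref{eq:step1}, $\|\mathcal{E}_N(t)\|$ is bounded uniformly in $N$ and $t$, and it tends to $0$ for each $t>0$. Dominated convergence gives
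\[
\|U(t)-e^{tQ}\Lambda\|=\Big\|\int_0^te^{(t-s)Q}\mathcal{E}_N(s)\,{\rm d}s\Big\|\le\int_0^t\|\mathcal{E}_N(s)\|\,{\rm d}s\to0 .
\]
With \eqref{eq:step1}, this proves that $P_{\theta_Nt}\approx\sH e^{tQ}\Lambda$.

\emph{Step 3: the distance to equilibrium.} The probability vector $\widehat\pi_N:=\pi_N\sH$ satisfies $\widehat\pi_N\Lambda=\pi_N$, and hence $\widehat\pi_NQ_N=\pi_NL\sH=0$. By $\mathfrak{Rate}$, each of its limit points is stationary for $Q$, so $\widehat\pi_N\to\pi_\infty$. Thus, with $B:=e^{tQ}-\one\pi_\infty$, we have $P_{\theta_Nt}-\one\pi_N\approx\sH B\Lambda$. Finally,
\[
\|B\|\ge\|\sH B\Lambda\|\ge\|\sE\sH B\Lambda\sH\|=\|B\Lambda\sH\|\to\|B\|,
\]
and $\|B\|=2d_{\fX}(t)$.
\end{proof}

\section{Reduction of the CWP Model}\label{sec3}

We apply Section \ref{sec2} to $X_N=\bm S_N$. It is convenient to work with
\[
V:=\beta(F_\beta-H_\beta),\qquad\text{so that}\qquad V=0\text{ on }\Sigma\quad\text{and}\quad V(\bu_1)=-\beta D_\beta.
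\]

\subsubsection*{Cells and Walls}

If $\beta<q$, let $\fI:=\range0q$, $b_*:=b_1(v_1)$ and $\cC_0:=\{\x\in\Xi:\max_jx_j\le b_*\}$. If $\beta\ge q$, let $\fI:=\range1q$ and $b_*:=0$. In both cases put
\[
\cC_k:=\{\x\in\Xi:x_k=\max\nolimits_jx_j\ge b_*\}\quad(k\in\range1q),\qquad
\Gamma:=\bigcup_{i,j\in\fI:\,i\ne j}\cC_i\cap\cC_j .
\]
The \emph{cells} $\cC_i$, $i\in\fI$, are closed and cover $\Xi$. Hence a connected set that meets both a cell and its complement must meet the union $\Gamma$ of the \emph{walls}. We have $\fI=\fS$ except in the range $\beta_2<\beta<q$, where $\cC_0$ is an additional, shallow cell. The next proposition is proved in Appendix \ref{secA}.

\begin{prop}\label{prop:land}
The following statements hold.
\begin{enumerate}
\item Every local minimum of $V$ on $\Xi$ is one of the critical points $\bu_i$, $i\in\fI$. For each $i\in\fI$, we have $\bu_i\in\cC_i\setminus\Gamma$, and $\mathbb{K}(\bu_i)$ is positive definite.
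\item Each gate $\s$ is a critical point of $V$ and lies in exactly two cells: $\cC_0$ and $\cC_k$ if $\s=\bv_k$, and $\cC_k$ and $\cC_\ell$ if $\s=\bu_{k,\ell}$. Near $\s$, these cells are the half-spaces $\{\pm\xi\cdot(\x-\s)\ge0\}$ for a unit vector $\xi\in\mathbb{T}$. Moreover,
\[
\mathbb{K}(\s)\xi=-\lambda\xi,\qquad\mathbb{A}(\s)\xi=a\xi\qquad\text{for some }\lambda,a>0,
\]
and $\mathbb{K}(\s)$ is positive definite on $\xi^\perp$. In particular, $\kappa(\s)=a\lambda$.
\item $V(\x)\ge c\,{\rm dist}(\x,\Sigma)^2$ for all $\x\in\Gamma$.
\item For $k\in\fS$, we have $V(\bu_k)<0$, and $\bu_k$ is the only minimizer of $V$ on $\cC_k$. If $\fI\ne\fS$, then $\min_{\cC_0}V>V(\bu_1)$, and there is $\gamma\in[0,\beta D_\beta)$ such that $V\le V(\be)+\gamma$ on the segment from $\be$ to $\bu_1$.
\end{enumerate}
\end{prop}

When $\fI=\fS$ we put $\gamma:=0$, so that $\gamma<\beta D_\beta$ in all cases.

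\subsubsection*{Weights and Equilibrium Potentials}

The law $\pi_N$ is proportional to the weight
\[
w(\x):=\frac{N!}{(Nx_1)!\cdots(Nx_q)!}\,e^{\beta N(|\x|^2/2+H_\beta)},\qquad\x\in\Xi_N.
\]
An \emph{edge} is a pair $\{\x,\y\}\subset\Xi_N$ with $\y=\x+(\fe_\ell-\fe_k)/N$ for some $k\ne\ell$. Its conductance $w(\x,\y):=w(\x)r_{k\ell}(\x)$ is symmetric in $\x$ and $\y$. The Dirichlet form is
\[
\sD(f,g):=\sum_{\text{edges }\{\x,\y\}}w(\x,\y)\,(f(\x)-f(\y))(g(\x)-g(\y))=-w(f\,Lg).
\]
There are at most $N^C$ points and edges. The standard bounds on multinomial coefficients and \eqref{eq:rate} give
\begin{equation}\label{eq:rough}
N^{-C}e^{-NV(\x)}\le w(\x)\le e^{-NV(\x)},\qquad N^{-C}w(\x)\le w(\x,\y)\le Cw(\x).
\end{equation}
The modulus of continuity of $t\log t$ gives, on all of $\Xi$,
\begin{equation}\label{eq:modulus}
N|V(\x)-V(\y)|=O(\log N)\qquad\text{whenever }|\x-\y|=O(1/N).
\end{equation}

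For $i\in\fI$, let $\m_i$ be a point of $\Xi_N$ nearest to $\bu_i$. Take $M:=\{\m_k:k\in\fS\}$, and define $h_k$, $\tau_N$ and $Q_N$ as in Section \ref{sec2}. The following two estimates are proved in Sections \ref{sec4} and \ref{sec5}.

\begin{thm}[Recurrence]\label{thm:rec}
We have $\tau_N\le N^Ce^{\gamma N}$.
\end{thm}

\begin{thm}[Masses and Energies]\label{thm:EK}
For distinct $k,\ell\in\fS$,
\begin{gather}
w(h_k)\simeq w(h_k^2)\simeq\rho(\bu_k)\,e^{-NV(\bu_k)},\label{eq:mass}\\
\lim_{N\to\infty}\big[-2\pi N\,\sD(h_k,h_\ell)\big]=
\begin{cases}\omega\,\one_{\{0\in\{k,\ell\}\}}&\text{if }\beta\le\beta_2,\\ \omega/q+\omega'&\text{if }\beta>\beta_2.\end{cases}\label{eq:energy}
\end{gather}
\end{thm}

\subsubsection*{From Magnetizations to Configurations}

\begin{lem}\label{lem:lift}
For all $t\ge0$,
\[
d_{\bm S_N}(t)\le d_{\bm\sigma_N}(t)\le d_{\bm S_N}(t)+N\exp\{-e^{-\beta/2}t/N\}.
\]
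\end{lem}

\begin{proof}
The first inequality holds because a projection does not increase total variation distance.

For the second, let $\sigma$ and $\sigma'$ have the same magnetization. Choose a permutation $p$ of the sites that fixes every site where they agree and satisfies $\sigma'_{p(v)}=\sigma_v$ for all $v$. By \eqref{eq:site}, site $v$ of $\sigma$ and site $p(v)$ of $\sigma'$ flip to any given spin at the same rate. Make these two flips simultaneous, and choose $p$ again after each jump. Under this coupling the magnetizations stay equal, and a site of agreement remains one forever. A disagreement at $v$ disappears when $\sigma_v$ flips to $\sigma'_v$, which happens at rate at least $e^{-\beta/2}/N$. By a union bound, the two laws at time $t$ are within distance $N\exp\{-e^{-\beta/2}t/N\}$.

By convexity, the same bound holds if $\sigma'$ is uniform among the configurations with magnetization $\Pi_N(\sigma)$. The law at time $t$ of the second copy is then invariant under permutations of the sites, and so is $\mu_N$. Two such laws are uniform on each fiber of $\Pi_N$, so their distance equals that of their projections, which is at most $d_{\bm S_N}(t)$.
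\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We check the conditions of Proposition \ref{prop:general}. By \eqref{eq:rough}, $\log(1/\min\pi_N)=O(N)$. Thus $\mathfrak{Rec}$ follows from Theorem \ref{thm:rec} and $\gamma<\beta D_\beta$. Condition $\mathfrak{Sep}$ is part of \eqref{eq:mass}. For $k\ne\ell$, \eqref{eq:mass} also gives
\[
\theta_NQ_N(k,\ell)=(1+o(1))\,\frac{-2\pi N\,\sD(h_k,h_\ell)}{\rho(\bu_k)}\;e^{N(V(\bu_k)-V(\bu_1))}.
\]
The exponential equals $1$ unless $k=0$ and $\beta<\beta_2$, in which case it tends to $0$ by (L1). So \eqref{eq:energy} yields exactly the rates of Definition \ref{def:limit}, and $\mathfrak{Rate}$ holds. The chain $\fX_\beta$ has a state that can be reached from every state, so its stationary law is unique. Proposition \ref{prop:general} and Lemma \ref{lem:lift} now give
\begin{equation}\label{eq:profile}
\lim_{N\to\infty}d_{\bm\sigma_N}(\theta_Nt)=d_{\fX_\beta}(t)\qquad\text{for all }t>0.
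\end{equation}

For each $s>0$, the transition matrix of $\fX_\beta$ at time $s$ has a strictly positive column. Doeblin's contraction gives $d_{\fX_\beta}(t+s)\le(1-\epsilon_s)\,d_{\fX_\beta}(t)$ for some $\epsilon_s>0$. Hence $d_{\fX_\beta}(t)<\delta$ for $t>\fT(\delta)$, while $d_{\fX_\beta}(t)>\delta$ for $0<t<\fT(\delta)$ by definition. By \eqref{eq:profile} and the monotonicity of $d_{\bm\sigma_N}$, for large $N$ we have $T^{\rm mix}_\delta(\bm\sigma_N)\le\theta_Nt$ in the first case and $T^{\rm mix}_\delta(\bm\sigma_N)\ge\theta_Nt$ in the second. This proves the theorem, including the case $\fT(\delta)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cutoff}]
The function $d_{\fX_\beta}$ is continuous, and $d_{\fX_\beta}(0)\ge\frac12>\delta$. Hence $\fT(\delta)>0$ and $\fT(1-\delta)<\fT(\delta)$. Apply Theorem \ref{thm:main}.
\end{proof}

\section{Proof of Theorem \ref{thm:rec}}\label{sec4}

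The \emph{resistance} of a self-avoiding path in $\Xi_N$ is the sum of $1/w(\y,\y')$ over its edges.

\begin{lem}\label{lem:path}
Let $\x\in\Xi_N$.
\begin{enumerate}
\item Some self-avoiding path from $\x$ to $M$ has resistance at most $N^Ce^{\gamma N}/w(\x)$.
\item If $\x\in\cC_i$ and $V(\x)\le-1/N$, some self-avoiding path from $\x$ to $\m_i$ has resistance at most $N^C/w(\x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K$ be the connected component of $\{V<V(\x)+1/N\}$ that contains $\x$. It is relatively open in $\Xi$ and path-connected. On its relative boundary $V=V(\x)+1/N$, so the minimum of $V$ over $\overline K$ is attained in $K$, at a local minimum of $V$. By Proposition \ref{prop:land}-(1), $K$ therefore contains a curve from $\x$ to some $\bu_j$, $j\in\fI$, with $V(\bu_j)\le V(\x)$.

In case (2), $K$ avoids $\Gamma$ by Proposition \ref{prop:land}-(3), so $j=i$. In case (1), if $j\notin\fS$, then $\bu_j=\be$, and we extend the curve by the segment from $\be$ to $\bu_1$. By Proposition \ref{prop:land}-(4), in both cases $V\le V(\x)+\eta+1/N$ along the curve, with $\eta=\gamma$ in (1) and $\eta=0$ in (2).

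Sample the curve at steps of length at most $1/N$, and round the samples to nearest points of $\Xi_N$. Join consecutive points by shortest lattice paths, each of which has $O(1)$ steps, and erase the loops. The resulting path stays within $O(1/N)$ of the curve. By \eqref{eq:rough} and \eqref{eq:modulus}, each of its at most $N^C$ edges has resistance at most $N^Ce^{N(V(\x)+\eta)}\le N^Ce^{\eta N}/w(\x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
Fix $\y\in\Xi_N\setminus M$. Let $G(\x)$ be the mean time spent at $\y$ before $\mathcal{H}_M$, starting from $\x$. By the strong Markov property, $G(\x)\le G(\y)$. Since $G=0$ on $M$ and $LG=-\one_{\{\y\}}$ outside $M$, we have $\sD(G,G)=w(\y)G(\y)$. Let $\mathcal{R}$ be the resistance of the path from $\y$ to $M$ in Lemma \ref{lem:path}-(1). The Cauchy--Schwarz inequality along this path gives $G(\y)^2\le\mathcal{R}\,\sD(G,G)$. Thus
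\[
G(\x)\le G(\y)\le w(\y)\mathcal{R}\le N^Ce^{\gamma N}.
\]
Summing over $\y$ proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:EK}}\label{sec5}

In this section $h$ denotes any one of the potentials $h_k$, $k\in\fS$. Since $Lh=0$ outside $M$,
\begin{equation}\label{eq:onM}
\sD(f,h)\quad\text{depends only on the restriction of $f$ to $M$.}
\end{equation}

\subsection{Proof of \eqref{eq:mass}}

We first show that $h$ is almost constant wherever $w$ is large within a cell.

\begin{lem}\label{lem:flat}
We have $\sD(h,h)\le N^C$. Moreover, for all $i\in\fI$ and $\x\in\cC_i\cap\Xi_N$,
\[
w(\x)\,|h(\x)-h(\m_i)|\le N^C .
\]
\end{lem}

\begin{proof}
Let $h=h_k$. An edge with exactly one endpoint in $\cC_k$, seen as a segment, meets $\Gamma$, where $V\ge0$. By \eqref{eq:rough} and \eqref{eq:modulus}, its conductance is at most $N^C$. Hence \eqref{eq:onM} gives $\sD(h,h)=\sD(\one_{\cC_k},h)\le N^C$.

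Next, take an edge $\{\y,\y'\}$ with $h(\y)>h(\y')$, and let $f:=\one_{\{h\ge h(\y)\}}$. Then $f=h$ on $M$, and all terms of the sum $\sD(f,h)$ are nonnegative. Therefore
\[
w(\y,\y')\,|h(\y)-h(\y')|\le\sD(f,h)=\sD(h,h)\le N^C.
\]
If $V(\x)\le-1/N$, divide by $w(\y,\y')$ and sum along the path in Lemma \ref{lem:path}-(2). Otherwise $w(\x)\le e$, and the claim is trivial.
\end{proof}

Put $R:=\log N$, so that $N^Ce^{-cR^2}$ decays faster than any power of $N$. For a gate or a local minimum $\s$, write
\[
\z:=\sqrt N(\x-\s),\qquad B_{\s}:=\{\x\in\Xi_N:|\z|\le R\}.
\]
By the formulas of Stirling and Taylor, uniformly on $B_{\s}$,
\begin{equation}\label{eq:local}
w(\x)\simeq(2\pi N)^{-\frac{q-1}2}(s_1\cdots s_q)^{-\frac12}\,e^{-NV(\s)-\frac12\z\cdot\mathbb{K}(\s)\z}.
\end{equation}
The points $\z$ run through a translate of a lattice in $\mathbb{T}$ of covolume $\sqrt q\,N^{-(q-1)/2}$. Comparing a Riemann sum with a Gaussian integral, we obtain for every positive definite operator $\mathbb{B}$ on $\mathbb{T}$
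\begin{equation}\label{eq:gauss}
(2\pi N)^{-\frac{q-1}2}\sum_{\x\in B_{\s}}e^{-\frac12\z\cdot\mathbb{B}\z}\to(q\det\mathbb{B})^{-1/2}.
\end{equation}

\begin{proof}[Proof of \eqref{eq:mass}]
By Proposition \ref{prop:land}-(1) and (4), $V(\x)\ge V(\bu_k)+c|\x-\bu_k|^2$ on $\cC_k$. So the points of $\cC_k$ outside $B_{\bu_k}$ have total weight at most $N^Ce^{-cR^2}e^{-NV(\bu_k)}$. Then \eqref{eq:local} and \eqref{eq:gauss} give
\[
w(\cC_k)\simeq\rho(\bu_k)\,e^{-NV(\bu_k)}.
\]
Since $h_k(\m_j)=\one_{\{j=k\}}$ for $j\in\fS$, Lemma \ref{lem:flat} shows that, for $n\in\{1,2\}$,
\[
|w(h_k^n)-w(\cC_k)|\le N^C+\one_{\{\fI\ne\fS\}}\,w(\cC_0).
\]
The right-hand side is exponentially smaller than $w(\cC_k)$, by Proposition \ref{prop:land}-(4) and \eqref{eq:rough}.
\end{proof}

\subsection{Computation near a Gate}

Fix a gate $\s\in\cC_i\cap\cC_j$, with $i\ne j$. Take $\xi,\lambda,a$ from Proposition \ref{prop:land}-(2), with $\xi$ pointing into $\cC_i$, and abbreviate $\mathbb{K}:=\mathbb{K}(\s)$ and $\mathbb{A}:=\mathbb{A}(\s)$. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density, and set
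\[
\zeta:=\sqrt\lambda\,\xi\cdot\z,\qquad\z_\perp:=\z-(\xi\cdot\z)\xi,\qquad f_{\s}(\x):=\Phi(\zeta).
\]
Then $\z\cdot\mathbb{K}\z=-\zeta^2+\z_\perp\cdot\mathbb{K}\z_\perp$ and $V(\s)=0$. By \eqref{eq:local} and the Gaussian tail bound, on $B_{\s}$,
\begin{equation}\label{eq:tails}
w(\x)\,e^{-\zeta^2/2}\le CN^{-\frac{q-1}2}e^{-c|\z_\perp|^2},\qquad|f_{\s}-\one_{\cC_i}|\le e^{-\zeta^2/2}.
\end{equation}
Let $\sD_{\s}$ be the part of $\sD$ that comes from the edges contained in $B_{\s}$.

\begin{lem}\label{lem:gate}
We have $2\pi N\,\sD_{\s}(f_{\s},h)=\kappa(\s)\rho(\s)\,[h(\m_i)-h(\m_j)]+o(1)$.
\end{lem}

\begin{proof}
\emph{Step 1: expansions.} The jump from $\x$ to $\x+(\fe_\ell-\fe_k)/N$ changes $\zeta$ by $\epsilon_{k\ell}:=\sqrt{\lambda/N}\,(\xi_\ell-\xi_k)$. For $\x\in B_{\s}$, it therefore changes $f_{\s}$ by
\begin{equation}\label{eq:incr}
\varphi(\zeta)\big[\epsilon_{k\ell}-\tfrac12\zeta\epsilon_{k\ell}^2+O(R^2N^{-3/2})\big].
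\end{equation}
We can rewrite \eqref{eq:rate} as
\begin{equation}\label{eq:rate2}
r_{k\ell}(\x)=\sqrt{x_kx_\ell}\;e^{\frac12(\psi'(x_k)-\psi'(x_\ell))}+O(1/N).
\end{equation}
Since $\s$ is critical, $\psi'(x_\ell)-\psi'(x_k)=N^{-1/2}(\fe_\ell-\fe_k)\cdot\mathbb{K}\z+O(R^2/N)$. Hence
\begin{equation}\label{eq:rate3}
r_{k\ell}=\sqrt{s_ks_\ell}+O\Big(\frac R{\sqrt N}\Big),\qquad
r_{k\ell}-r_{\ell k}=-\sqrt{\frac{s_ks_\ell}N}\,(\fe_\ell-\fe_k)\cdot\mathbb{K}\z+O\Big(\frac{R^2}N\Big).
\end{equation}
Multiply \eqref{eq:incr} by $r_{k\ell}$ and sum, pairing $(k,\ell)$ with $(\ell,k)$. This gives
\[
Lf_{\s}(\x)=\frac{\varphi(\zeta)}N\Big[-\sqrt\lambda\,\xi\cdot\mathbb{A}\mathbb{K}\z-\lambda\zeta\,\xi\cdot\mathbb{A}\xi+O\Big(\frac{R^2}{\sqrt N}\Big)\Big].
\]
The first two terms in the bracket are $a\lambda\zeta$ and $-a\lambda\zeta$, so they cancel. As $B_{\s}$ has $O(R^{q-1}N^{(q-1)/2})$ points, \eqref{eq:tails} yields
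\begin{equation}\label{eq:harm}
\sum_{\x\in B_{\s}}w(\x)\,|Lf_{\s}(\x)|\le CR^{q+1}N^{-3/2}=o(1/N).
\end{equation}
Also, $\sum_{k<\ell}\sqrt{s_ks_\ell}\,\epsilon_{k\ell}^2=a\lambda/N$. So \eqref{eq:incr} and \eqref{eq:rate3} give
\begin{equation}\label{eq:self}
\sD_{\s}(f_{\s},f_{\s})\simeq\frac{a\lambda}{2\pi N}\sum_{\x\in B_{\s}}w(\x)\,e^{-\zeta^2}\simeq\frac{\kappa(\s)\rho(\s)}{2\pi N}.
\end{equation}
Here the points with a neighbor outside $B_{\s}$ are negligible by \eqref{eq:tails}. The last step is \eqref{eq:local} and \eqref{eq:gauss}, with $\mathbb{B}$ obtained from $\mathbb{K}$ by changing the eigenvalue $-\lambda$ to $\lambda$.

\emph{Step 2: summation by parts.} Let
\[
f:=h-h(\m_i)f_{\s}-h(\m_j)(1-f_{\s}).
\]
By \eqref{eq:self}, it suffices to show that $\sD_{\s}(f_{\s},f)=o(1/N)$. We have $|f|\le1$. By Lemma \ref{lem:flat} and \eqref{eq:tails}, we also have $w|f|\le N^C$ on $B_{\s}$. Now
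\[
\sD_{\s}(f_{\s},f)=-\sum_{\x\in B_{\s}}f(\x)\sum_{\y\in B_{\s}}w(\x,\y)\,(f_{\s}(\y)-f_{\s}(\x)),
\]
where $\y$ runs over neighbors of $\x$. If $|\z|\le R-1$, the inner sum is $w(\x)Lf_{\s}(\x)$, so these points contribute $o(1/N)$ by \eqref{eq:harm}. If $|\z|>R-1$, then by \eqref{eq:incr} and \eqref{eq:tails} the contribution of $\x$ is at most
\[
Cw(\x)|f(\x)|\,e^{-\zeta^2/2}\le\min\big\{N^Ce^{-\zeta^2/2},\,Ce^{-c|\z_\perp|^2}\big\}\le N^Ce^{-cR^2},
\]
because $|\zeta|\ge cR$ or $|\z_\perp|\ge cR$. The sum of these contributions is also $o(1/N)$.
\end{proof}

\subsection{Proof of \eqref{eq:energy}}

For $i\in\fI$, define $\chi_i:\Xi_N\to[0,1]$ as follows. On $B_{\s}$, for each gate $\s\in\cC_i$, let $\chi_i:=f_{\s}$, with $\xi$ pointing into $\cC_i$. Elsewhere let $\chi_i:=\one_{\cC_i}$. In particular, $\chi_i$ vanishes on the balls around the other gates.

Call an edge \emph{outer} if it is not contained in any $B_{\s}$, $\s\in\Sigma$. Both endpoints of an outer edge are at distance at least $(R-1)/\sqrt N$ from $\Sigma$. We claim that every outer edge satisfies
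\[
w(\x,\y)\,(\chi_i(\x)-\chi_i(\y))^2\le N^Ce^{-cR^2}.
\]
Indeed, write $\chi_i=\one_{\cC_i}+(\chi_i-\one_{\cC_i})$. If $\one_{\cC_i}$ differs at the two endpoints, the edge meets $\Gamma$ at a point where $NV\ge cR^2$, by Proposition \ref{prop:land}-(3). Then $w(\x,\y)\le N^Ce^{-cR^2}$ by \eqref{eq:rough} and \eqref{eq:modulus}. The second summand vanishes outside the balls. At an endpoint in a ball, \eqref{eq:tails} gives $w\,(\chi_i-\one_{\cC_i})^2\le Ce^{-c|\z|^2}\le Ce^{-cR^2}$. This proves the claim.

Since $\sD(h,h)\le N^C$, the Cauchy--Schwarz inequality shows that the outer edges contribute $o(1/N)$ to $\sD(\chi_i,h)$. Put $\omega_{0k}=\omega_{k0}:=\omega$ and $\omega_{k\ell}:=\omega'$ for $k,\ell\ge1$. Summing Lemma \ref{lem:gate} over the gates in $\cC_i$, we obtain
\begin{equation}\label{eq:flux}
2\pi N\,\sD(\chi_i,h)=\sum_{j\in\fI\setminus\{i\}}\omega_{ij}\,[h(\m_i)-h(\m_j)]+o(1),\qquad i\in\fI.
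\end{equation}

Take $h=h_\ell$ and $i=k\in\fS\setminus\{\ell\}$. As $\chi_k=h_k$ on $M$, \eqref{eq:onM} and \eqref{eq:flux} give
\[
-2\pi N\,\sD(h_k,h_\ell)=\omega_{k\ell}+\one_{\{\fI\ne\fS\}}\,\omega\,h_\ell(\m_0)+o(1).
\]
If $\fI=\fS$, this is \eqref{eq:energy}, since $\omega'=0$ for $\beta\le\beta_2$ and $\omega=0$ for $\beta\ge q$. If $\fI\ne\fS$, then $\chi_0=0$ on $M$, so $\sD(\chi_0,h_\ell)=0$. In this case \eqref{eq:flux} with $i=0$ reads $\omega\,(q\,h_\ell(\m_0)-1)=o(1)$. Hence $\omega\,h_\ell(\m_0)\to\omega/q$, and \eqref{eq:energy} follows again. \qed

\begin{rem}[Other dynamics]
The proof also covers the heat-bath and Metropolis dynamics of \cite[Remark 1.5]{KL26}. Apart from reversibility, we used two properties of the rates. First, the flip rate of a site depends only on its old spin, its new spin and the magnetization, and it lies between $c/N$ and $C/N$. Second, \eqref{eq:rate2} holds near the gates. For these two dynamics the first property persists, and the second holds with $\sqrt{x_kx_\ell}$ replaced by
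\[
\sqrt{x_kx_\ell}\,\frac{e^{\beta(x_k+x_\ell)/2}}{\sum_je^{\beta x_j}}\qquad\text{and}\qquad\sqrt{x_kx_\ell}\,e^{-\beta|x_k-x_\ell|/2},
\]
respectively. These factors are Lipschitz near the gates, symmetric in $k$ and $\ell$, and compatible with permutations of the spins. So the argument is unchanged once the same replacement is made in $\mathbb{A}$.
\end{rem}

\appendix

\section{Minima and Walls of the Energy Landscape}\label{secA}

Here we prove Proposition \ref{prop:land}. The function $\psi'(t)=\log t+1-\beta t$ is strictly concave, has its maximum at $1/\beta$, and satisfies $\psi'(0+)=-\infty$. Consequently,
\begin{equation}\label{eq:two}
t<b\ \text{ and }\ \psi'(t)=\psi'(b)\qquad\Longrightarrow\qquad t<1/\beta<b\ \text{ and }\ \psi''(t)>0>\psi''(b).
\end{equation}

\begin{lem}\label{lem:min}
Let $i\in\{1,2\}$ with $i<q$, and let $\x$ be a local minimum of the restriction of $V$ to $\Xi^i:=\{\x\in\Xi:x_1=\dots=x_i=\max_jx_j\}$. Then either $\x=\be$ and $\beta<q$, or $u_i$ exists and $\x=\x^i(u_i)$.
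\end{lem}

\begin{proof}
If $\beta\ge q$, then by \eqref{eq:standing} either $\beta>q$, or $\beta=q\ge5$ and $g_i'(1/q)>0$. In both cases $g_i<\beta$ just to the left of $1/q$. By \eqref{eq:deriv}, $\be$ is then not a local minimum.

Now let $\x\ne\be$. Its coordinates are positive, since otherwise $V$ would decrease with infinite slope toward $\be$. Let $b$ be the largest coordinate, and let $n\in\range{i}{q-1}$ be its multiplicity. We can move these $n$ coordinates together, in either direction, and compensate with any one smaller coordinate, without leaving $\Xi^i$. Hence $\psi'$ has the same value at all coordinates. By \eqref{eq:two}, the smaller coordinates share a value $t$, and $\psi''(b)<0$. If $n>i$, raising the first $i$ coordinates by $\epsilon$ and lowering another maximal one by $i\epsilon$ would decrease $V$ at second order. So $n=i$ and $\x=\x^i(t)$. By \eqref{eq:deriv}, $g_i-\beta$ changes sign from positive to negative at $t$, which means that $t=u_i$.
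\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:land}]
\emph{Parts (1) and (2).} After a permutation of its coordinates, any local minimum of $V$ lies in $\Xi^1$. Lemma \ref{lem:min} thus gives the list in (1).

We next locate the points. If $\beta<q$, then $b_1(u_1)>b_*>1/q$. If in addition $\bu_{1,2}$ exists, its large coordinate $b$ also exceeds $b_*$. To see this, let $t:=(1-b)/(q-1)\in(u_2,1/q)$, so that $b=b_1(t)$. Strict concavity and $\psi'(u_2)=\psi'(b)$ give $\psi'(t)>\psi'(b)$, that is, $g_1(t)<\beta$. Hence $t<v_1$ and $b>b_*$. It follows, for all $\beta$, that $\bu_i\in\cC_i\setminus\Gamma$ for $i\in\fI$. It also follows that the cells near $\bv_1$ and $\bu_{1,2}$ are the stated half-spaces, with $\xi$ parallel to $\fe_1-\be$ and $\fe_1-\fe_2$, respectively.

At $\be$ we have $\mathbb{K}=(q-\beta)\,{\rm Id}$, which settles the Hessian at $\bu_0$ and at the gate for $q=2$. Let $\x^i(t)$ be one of $\bu_1$, $\bv_1$, $\bu_{1,2}$ in the remaining cases. By \eqref{eq:deriv}, $\psi'(t)=\psi'(b_i(t))$, so this point is critical and \eqref{eq:two} applies. The space $\mathbb{T}$ is the orthogonal sum of the following three subspaces, on each of which $\mathbb{K}$ is a scalar:
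\begin{itemize}
\item the vectors supported on the last $q-i$ coordinates, with eigenvalue $\psi''(t)>0$;
\item the vectors supported on the first $i$ coordinates, a space of dimension $i-1$, with eigenvalue $\psi''(b_i(t))<0$;
\item the line spanned by $\x^i(t)-\be$, where by \eqref{eq:deriv} the eigenvalue has the sign of $-g_i'(t)$.
\end{itemize}
Since $g_i'(u_i)<0<g_1'(v_1)$, all the claims about $\mathbb{K}$ follow.

The operator $\mathbb{A}(\s)$ is positive definite and commutes with the coordinate permutations that fix $\s$. For $\s=\bv_1$, the line $\mathbb{R}\xi$ consists of the vectors of $\mathbb{T}$ fixed by all permutations of the coordinates $2,\dots,q$. For $\s=\bu_{1,2}$, it consists of the vectors that change sign when the first two coordinates are exchanged. In both cases $\mathbb{A}(\s)$ preserves this line. On $\xi^\perp$ both operators are positive definite, so their product has positive eigenvalues there.

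\emph{Part (3).} Suppose that $\beta<q$. The function $\psi(t)-\psi'(v_1)t$ decreases on $[0,v_1]$ and increases on $[v_1,b_*]$. Its sum over the coordinates of $\x\in\Xi$ differs from $V(\x)$ by a constant. On $\cC_0\cap\cC_1$ we have $x_1=b_*$ and $x_2,\dots,x_q\in[0,b_*]$, so $\bv_1$ is the only minimizer of $V$ on this wall.

A minimizer of $V$ on $\Gamma$ that lies in no wall $\cC_0\cap\cC_k$ is, after a permutation, a local minimum of $V$ on $\Xi^2$. By Lemma \ref{lem:min} it is $\bu_{1,2}$, because $\be\notin\Gamma$ when $\beta<q$. (For $q=2$, simply $\Gamma=\{\be\}$.) Thus, for all $\beta$, the minimizers of $V$ on $\Gamma$ are the lowest among those points $\bv_k$ and $\bu_{k,\ell}$ that exist. By (L2) and the choice of $\beta_3$, these are exactly the gates, and so $V>0$ on $\Gamma\setminus\Sigma$. Near a gate $\s$, the set $\Gamma$ coincides with $\s+\xi^\perp$, on which the Hessian is positive definite. Compactness now gives (3).

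\emph{Part (4).} If $\beta\le\beta_2$, then $V(\be)\le V(\bu_1)<V(\bv_1)=0$ by (L1) and \eqref{eq:deriv}. If $\beta>\beta_2$, then by (1) and (L1) the global minimizers of $V$ are $\bu_1,\dots,\bu_q$. None of them lies in $\Gamma$, so $V(\bu_1)<0$. None lies in $\cC_0$, so $\min_{\cC_0}V>V(\bu_1)$ when this cell is present. In all cases, a minimizer of $V$ on $\cC_k$, $k\in\fS$, has $V<0$ and hence lies outside $\Gamma$. It is then a local minimum of $V$, and so it equals $\bu_k$.

Finally, let $\beta_2<\beta<q$. By \eqref{eq:deriv}, the maximum of $V$ on the segment from $\be$ to $\bu_1$ is $V(\bv_1)$. Put $\gamma:=V(\bv_1)-V(\be)$ and $\Delta(\beta):=\beta D_\beta-\gamma$. If $\beta\le\beta_3$, then $\Delta(\beta)=V(\be)-V(\bu_1)>0$ by (L1). It remains to show that $\Delta$ increases on $[\beta_3,q)$ when $q\ge5$. On this interval
\[
\Delta(\beta)=\beta F_\beta(\bu_{1,2})-\beta F_\beta(\bu_1)-\beta F_\beta(\bv_1)+\beta F_\beta(\be).
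\]
The roots $u_1,v_1,u_2$ are simple, so these four critical points depend smoothly on $\beta$. Since $\partial_\beta(\beta F_\beta)(\x)=-|\x|^2/2$,
\[
2\Delta'(\beta)=\big(|\bu_1|^2-|\bu_{1,2}|^2\big)+\big(|\bv_1|^2-|\be|^2\big).
\]
The second bracket is positive, as $\be$ is the point of $\Xi$ of smallest norm. For the first, $|\bu_{1,2}|^2$ is at most the largest coordinate of $\bu_{1,2}$, which is below $\frac12$. On the other hand, $g_1(\frac1{q(q-1)})=\beta_2<\beta$, so $u_1<\frac1{q(q-1)}$ and $|\bu_1|^2>(1-\frac1q)^2>\frac12$. Hence $\Delta'>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGM17} L. Avena, F. Castell, A. Gaudilli\`ere, C. M\'elot: Approximate and exact solutions of intertwining equations through random spanning forests. arXiv:1702.05992.

\bibitem{Ber23} N. Berglund: Reducing metastable continuous-space Markov chains to Markov chains on a finite set. arXiv:2303.12624.

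\bibitem{BE95} P. Borwein, T. Erd\'elyi: \emph{Polynomials and Polynomial Inequalities}. Springer, 1995.

\bibitem{BEGK01} A. Bovier, M. Eckhoff, V. Gayrard, M. Klein: Metastability in stochastic dynamics of disordered mean-field models. Probab. Theory Related Fields 119 (2001), 99--161.

\bibitem{BEGK02} A. Bovier, M. Eckhoff, V. Gayrard, M. Klein: Metastability and low lying spectra in reversible Markov chains. Comm. Math. Phys. 228 (2002), 219--255.

\bibitem{CDLLPS12} P. Cuff, J. Ding, O. Louidor, E. Lubetzky, Y. Peres, A. Sly: Glauber dynamics for the mean-field Potts model. J. Stat. Phys. 149 (2012), 432--477.

\bibitem{EW90} R. S. Ellis, K. Wang: Limit theorems for the empirical vector of the Curie--Weiss--Potts model. Stochastic Process. Appl. 35 (1990), 59--79.

\bibitem{FL25} M. Fornace, M. Lindsey: An approximation theory for Markov chain compression. arXiv:2506.22918.

\bibitem{KL26} S. Kim, J. Lee: Sharp mixing time asymptotics of Glauber dynamics for the Curie--Weiss--Potts model at low temperatures. arXiv:2602.19545.

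\bibitem{LLM18} C. Landim, M. Loulakis, M. Mourragui: Metastable Markov chains: from the convergence of the trace to the convergence of the finite-dimensional distributions. Electron. J. Probab. 23 (2018). arXiv:1703.09481.

\bibitem{LS16} C. Landim, I. Seo: Metastability of non-reversible, mean-field Potts model with three spins. J. Stat. Phys. 165 (2016), 693--726.

\bibitem{LS18} C. Landim, I. Seo: Metastability of nonreversible random walks in a potential field and the Eyring--Kramers transition rate formula. Comm. Pure Appl. Math. 71 (2018), 203--266.

\bibitem{Lee22} J. Lee: Energy landscape and metastability of Curie--Weiss--Potts model. J. Stat. Phys. 187 (2022). arXiv:2110.03160.

\bibitem{Lee25} J. Lee: Mixing of metastable diffusion processes with Gibbs invariant distribution. arXiv:2407.06383.

\bibitem{LeeSeo22} J. Lee, I. Seo: Non-reversible metastable diffusions with Gibbs invariant measure I: Eyring--Kramers formula. Probab. Theory Related Fields 182 (2022). arXiv:2008.08291.

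\bibitem{LLP10} D. A. Levin, M. J. Luczak, Y. Peres: Glauber dynamics for the mean-field Ising model: cut-off, critical power law, and metastability. Probab. Theory Related Fields 146 (2010), 223--265.

\bibitem{SNLSV11} C. Sch\"utte, F. No\'e, J. Lu, M. Sarich, E. Vanden-Eijnden: Markov state models based on milestoning. J. Chem. Phys. 134 (2011), 204105.

\bibitem{Ste70} E. M. Stein: \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}. Princeton University Press, 1970.

\end{thebibliography}

\end{document}
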